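\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\w{\wedge}
\def\e{\epsilon}
\def\R{{\mathbb R}}
\def\Ok{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Segre forms and Chern numbers of nef bundles on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a nef vector bundle over a compact complex manifold $X$, not assumed to be K\"ahler.
We prove the Fulton--Lazarsfeld inequalities for the Chern numbers of $E$ when $X$ is an arbitrary threefold
and $\det E$ has a semipositive metric with analytic singularities. This covers the case when some power of $\det E$ has a
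non-trivial section. With no condition on $\det E$, a threefold that carries a nef bundle with positive top Segre number
is Moishezon. In any dimension we obtain the inequalities when $X$ has strictly positive $dd^c$-closed forms of all bidegrees $(k,k)$.
We also show that the general case, which remains open, follows from the Demailly--P\u{a}un conjecture for line bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a nef holomorphic vector bundle over a compact complex manifold $X$ of dimension $n$.
For a partition $\lambda$, let $S_\lambda(E)$ be the corresponding Schur polynomial in the Chern roots of $E$.
The Fulton--Lazarsfeld inequalities say that
\begin{equation}\label{FL}
\int_X S_\lambda(E)\ge 0, \qquad |\lambda|=n.
\end{equation}
They go back to \cite{FL} when $X$ is projective, and were extended to K\"ahler manifolds by Demailly, Peternell and Schneider
in \cite{DPS}. Both nefness and \eqref{FL} make sense without a K\"ahler metric, and it is an open problem whether
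\eqref{FL} holds on every compact complex manifold.

For bundles with Bott--Chern non-negative curvature, for instance globally generated ones, Chern number inequalities on general $X$ are
found in \cite{Li}. A nef bundle need not have a smooth semipositive metric, however; see \cite{DPS}, and \cite{Wu} for
non-K\"ahler examples. Inequalities of degree two for nef bundles over astheno-K\"ahler manifolds appear in \cite{LNZ}.
Line bundles and $(1,1)$-classes are studied in \cite{TW,Chi,KT,GL}, for the most part under hypotheses that control
Monge--Amp\`ere masses.

\smallskip
In this paper we prove \eqref{FL} for nef bundles of any rank in several non-K\"ahler situations. We do not solve the
general problem, not even for line bundles over threefolds; see Remark~\ref{gap}.

Let $s_k(E)$ be the Segre classes, with signs chosen so that
\begin{equation}\label{segre}
s_1=c_1,\qquad s_2=c_1^2-c_2,\qquad s_3=c_1^3-2c_1c_2+c_3.
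\end{equation}
We identify a class of top degree with its integral over $X$.

\begin{df}\label{tame}
A class $\gamma\in H^2(X,\R)$ is {\it tame} if there is a smooth modification $\pi\colon X'\to X$ such that
$\pi^*\gamma$ is the class of $[D]+S$, where $D$ is an effective $\R$-divisor and $S$ is a closed positive $(1,1)$-current
with bounded local potentials.
\end{df}

By Hironaka's theorem, $c_1(H)$ is tame if the line bundle $H$ has a semipositive metric with analytic singularities. In particular this holds
if $H$ has a smooth semipositive metric, or if a positive power of $H$ has a non-trivial section.
Our main result makes no assumption on the threefold.

\begin{thm}\label{thmA}
Let $E$ be a nef vector bundle over a compact complex threefold $X$, and assume that $c_1(E)$ is tame.
Then \eqref{FL} holds, that is,
$$
c_3(E)\ge 0,\qquad c_1(E)c_2(E)-c_3(E)\ge 0,\qquad s_3(E)\ge 0.
$$
If $X$ is not Moishezon, then all Chern numbers of $E$ vanish.
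\end{thm}

It is enough to have sections along the fibers of a mapping to a projective variety.

\begin{cor}\label{corA}
Let $E$ be a nef vector bundle over a compact complex threefold $X$, and let $f\colon X\to Y$ be a holomorphic
mapping onto a projective variety. If $f_*\Ok((\det E)^m)\neq 0$ for some $m\ge 1$, then the conclusions of
Theorem~\ref{thmA} hold.
\end{cor}

The proof of Theorem~\ref{thmA} rests on an {\it upper} bound, valid for all nef bundles.

\begin{thm}\label{thmB}
If a compact complex threefold $X$ carries a nef vector bundle $E$ such that $s_3(E)>0$, then $X$ is Moishezon.
\end{thm}

For line bundles, compare \cite{TW}; like that paper we use holomorphic Morse inequalities and a Gauduchon metric.
The projectivization of $E$ has large dimension, but the loss of positivity can be confined to the three horizontal directions.
Theorem~\ref{thmA} then follows by applying the upper bound to both $E$ and $E^*\otimes\det E$.

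\smallskip
We have two results in arbitrary dimension. In the first one the hypothesis concerns $X$ rather than $E$.

\begin{thm}\label{thmC}
Let $X$ be a compact complex manifold with a Hermitian form $\omega$. Assume that for each $k=1,\ldots,n-2$ there is a
smooth real $(k,k)$-form $\Omega_k$ such that $dd^c\Omega_k=0$ and $\Omega_k-\omega^k$ is weakly positive.
Then \eqref{FL} holds for each nef vector bundle $E$ over $X$. If $X$ is not Moishezon, then all Chern numbers of $E$ vanish.
\end{thm}

When $n=3$ the hypothesis means that $X$ has a pluriclosed metric. The second result relates the problem to
\cite[Conjecture~0.8]{DP}, which for line bundles amounts to statement (a) below.

\begin{thm}\label{thmD}
The following statements, each understood for compact complex manifolds of all dimensions, are equivalent.

\smallskip\noindent
(a) A nef line bundle with positive top self-intersection number is big.

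\smallskip\noindent
(b) All Chern numbers of a nef vector bundle over a non-Moishezon manifold vanish.

\smallskip\noindent
They imply \eqref{FL} for all nef vector bundles over all compact complex manifolds.
\end{thm}

The paper is organized as follows. Section~\ref{prel} recalls the known facts that we need. In Section~\ref{forms} we
estimate Morse integrals by means of Segre forms and prove Theorem~\ref{thmB}.
Theorem~\ref{thmA} and its corollary are proved in Section~\ref{three}, and Theorems~\ref{thmC} and~\ref{thmD} in
Section~\ref{higher}. The last section contains examples and explains what is missing in the general case.

\section{Preliminaries}\label{prel}

All manifolds are compact, connected and of positive dimension. The letter $C$ stands for constants that do not depend on $\e$.

\subsection{Nef bundles}\label{nef}
A line bundle over a Hermitian manifold $(X,\omega)$ is nef if for each $\e>0$ it has a smooth metric whose first Chern form is
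$\ge-\e\omega$. Given a vector bundle $E$ of rank $r$, let $p\colon P\to X$ be the bundle of one-dimensional quotients of $E$, and let
$L$ be the tautological quotient of $p^*E$. Then $P$ has dimension $N=n+r-1$, and
\begin{equation}\label{push}
s_k(E)=p_*\big(c_1(L)^{r-1+k}\big)
\end{equation}
is the $k$th complete symmetric polynomial in the Chern roots of $E$. One says that $E$ is nef if $L$ is.
Pullbacks, direct sums, tensor products and exterior powers of nef bundles are nef. This is proved
in \cite[Section~1]{DPS} without any K\"ahler assumption.

\subsection{Gauduchon metrics}
By \cite{Gau}, $X$ has a Hermitian form $\omega$ such that $dd^c\omega^{n-1}=0$. From now on $\omega$ is such a form.
Since any two Hermitian forms are comparable, the hypothesis in Theorem~\ref{thmC} is independent of the choice of $\omega$.

\subsection{Morse inequalities}\label{morsesec}
Let $A$ be the first Chern form of a Hermitian line bundle $L$ over a manifold $P$ of dimension $N$. Let $P(q)$ be the set
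where $A$ is non-degenerate and has exactly $q$ negative eigenvalues. Demailly's inequalities, \cite{Dem}, give
$$
\dim H^0(P,L^k)\ge \frac{k^N}{N!}\int_{P(0)\cup P(1)}A^N-o(k^N).
$$
If the integral is positive, then $L$ is big and $P$ is Moishezon. A manifold that is a holomorphic image of a Moishezon manifold is Moishezon,
see \cite{Ueno}. In the situation of Section~\ref{nef} it follows that
\begin{equation}\label{morse}
\int_{P(0)\cup P(1)}A^N\le 0 \quad\text{if $X$ is not Moishezon.}
\end{equation}

\subsection{The Moishezon case}\label{moish}
If $X$ is Moishezon, there is a modification $\pi\colon X'\to X$ with $X'$ smooth and projective. The nef bundle $\pi^*E$ has the same
Chern numbers as $E$, so \eqref{FL} holds by \cite[Theorem~2.5]{DPS}. In each of our results, \eqref{FL} is
therefore a consequence of the vanishing statement for non-Moishezon manifolds.

\section{Segre forms and the proof of Theorem~\ref{thmB}}\label{forms}

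In this section $E$ is a nef bundle of rank $r$ over a manifold $X$ of any dimension $n$.

\begin{lma}\label{horizontal}
For each $0<\e\le1$ there is a smooth metric on $L$ whose first Chern form $A_\e$ is such that
$$
T_\e:=A_\e+\e p^*\omega
$$
is strictly positive on $P$.
\end{lma}

\begin{proof}
A Hermitian metric on $E$ induces a metric on $L$ whose Chern form $A$ is strictly positive along the fibers of $p$. Hence
$\omega_P=A+Kp^*\omega$ is a Hermitian form for some $K>0$. Take $\delta>0$ with $2\delta K\le\e$. Since $L$ is nef, it has a Chern form
$B\ge-\delta\omega_P$. The convex combination $A_\e=(B+2\delta A)/(1+2\delta)$ is again a Chern form of $L$, and
$$
A_\e+\e p^*\omega\ge \frac{B+2\delta\omega_P}{1+2\delta}>0. \qedhere
$$
\end{proof}

We define Segre forms by fiber integration, as in \cite{Mour}. For $0\le k\le n$ let
$$
s_k^\e=p_*\big(A_\e^{r-1+k}\big),\qquad t_k^\e=p_*\big(T_\e^{r-1+k}\big),\qquad m_k(\e)=\int_X t_k^\e\w\omega^{n-k}.
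$$
The form $s_k^\e$ is closed and represents $s_k(E)$. Any two Chern forms of $L$ differ by $dd^c$ of a function, so the forms
$s_k^\e$ for different $\e$ differ by $dd^c$-exact forms. Thus
\begin{equation}\label{indep}
\int_X s_k^\e\w\Omega \ \text{ is independent of $\e$ if } dd^c\Omega=0.
\end{equation}
The form $t_k^\e$ is weakly positive but in general not closed. We have $s_0^\e=t_0^\e=1$, and by the binomial theorem and the
projection formula,
\begin{equation}\label{tands}
t_k^\e=\sum_{j=0}^k\binom{r-1+k}{j}\e^{j}s_{k-j}^\e\w\omega^{j},\qquad
s_k^\e=\sum_{j=0}^k\binom{r-1+k}{j}(-\e)^{j}t_{k-j}^\e\w\omega^{j}.
\end{equation}
In particular $t_1^\e=s_1^\e+r\e\omega$. Since $dd^c\omega^{n-1}=0$, \eqref{indep} gives
\begin{equation}\label{m1}
m_1(\e)\le C.
\end{equation}

Let $P_\e(q)$ be the sets from Section~\ref{morsesec} associated with $A_\e$.

\begin{lma}\label{index}
The set $P_\e(q)$ is empty if $q>n$. For $0\le q\le n$,
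\begin{equation}\label{indexbound}
0\le(-1)^q\int_{P_\e(q)}A_\e^N\le\binom{N}{q}\e^q\, m_{n-q}(\e).
\end{equation}
\end{lma}

\begin{proof}
At a given point let $\mu_1\ge\cdots\ge\mu_N\ge0$ be the eigenvalues of $\e p^*\omega$ with respect to $T_\e$. At most $n$ of them
are non-zero, and the eigenvalues of $A_\e$ are $1-\mu_j$. On $P_\e(q)$ we have $\mu_j>1$ for $j\le q$ and $\mu_j<1$ for $j>q$. Hence $q\le n$, and
$$
0\le(-1)^qA_\e^N=\prod_{j=1}^N|1-\mu_j|\;T_\e^N\le\mu_1\cdots\mu_q\,T_\e^N
\le\binom{N}{q}T_\e^{N-q}\w(\e p^*\omega)^q.
$$
The last step holds since the right-hand side is $T_\e^N$ times the $q$th elementary symmetric function of the $\mu_j$.
This form is non-negative on all of $P$, and its integral is the right-hand side of \eqref{indexbound}.
\end{proof}

By \eqref{push}, $s_n(E)$ is the sum over $q$ of the integrals of $A_\e^N$ over $P_\e(q)$. If we discard the terms with $q$ even,
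Lemma~\ref{index} gives
\begin{equation}\label{lower}
s_n(E)\ge-\sum_{q\text{ odd},\ q\le n}\binom Nq\e^q\,m_{n-q}(\e).
\end{equation}
If $X$ is not Moishezon, we can instead use \eqref{morse} and discard the terms with odd $q\ge 3$. We then get
\begin{equation}\label{upper}
s_n(E)\le\sum_{q\text{ even},\ 2\le q\le n}\binom Nq\e^q\,m_{n-q}(\e).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume that $n=3$ and that $X$ is not Moishezon. Only the term $q=2$ occurs in \eqref{upper}, so $s_3(E)\le C\e^2$ by \eqref{m1}.
Letting $\e\to0$ we find that $s_3(E)\le0$.
\end{proof}

When $n=2$, \eqref{lower} and \eqref{m1} give in the same way the following known fact, cf.~\cite{LNZ}.

\begin{lma}\label{surface}
If $E$ is a nef vector bundle over a compact complex surface, then $s_2(E)\ge0$.
\end{lma}

\section{Proofs of Theorem~\ref{thmA} and Corollary~\ref{corA}}\label{three}

Tameness enters only through the next proposition.

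\begin{prop}\label{mixed}
If $V$ is a nef vector bundle over a compact complex threefold $X$ and $\gamma$ is a tame class, then $\gamma\cdot s_2(V)\ge0$.
\end{prop}

\begin{proof}
Pulling back by a modification preserves nefness and intersection numbers. We may therefore assume that $\gamma$ is the class of
$[D]+S$ on $X$ itself, with $D$ and $S$ as in Definition~\ref{tame}.

Let $D'$ be an irreducible component of $D$ and let $\nu\colon Y\to D'$ be a resolution of singularities.
Then $[D']\cdot s_2(V)=s_2(\nu^*V)\ge0$ by Lemma~\ref{surface}. Hence $[D]\cdot s_2(V)\ge0$.

To deal with $S$ we use the forms from Section~\ref{forms} associated with $V$, and let $r$ be the rank of $V$.
Since $t_2^\e$ is a weakly positive $(2,2)$-form and $S$ is a positive $(1,1)$-current, \eqref{tands} gives
\begin{equation}\label{test}
0\le\int_X t_2^\e\w S=\{S\}\cdot s_2(V)+(r+1)\e\int_X s_1^\e\w\omega\w S+\binom{r+1}{2}\e^2\int_X\omega^2\w S.
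\end{equation}
Patching the local potentials of $S$ by a partition of unity, we can write $S=\theta+dd^c\psi$, where $\theta$ is smooth and $\psi$ is bounded.
As $s_1^\e$ is a smooth closed $(1,1)$-form, $dd^c(s_1^\e\w\omega)=s_1^\e\w dd^c\omega$, and therefore
\begin{equation}\label{parts}
\int_X s_1^\e\w\omega\w S=\int_X s_1^\e\w\big(\omega\w\theta+\psi\, dd^c\omega\big).
\end{equation}
The form in parentheses has bounded coefficients and does not depend on $\e$. Moreover $s_1^\e=t_1^\e-r\e\omega$, where $t_1^\e$ is a semipositive
$(1,1)$-form whose mass is bounded by \eqref{m1}. Thus $s_1^\e$ is bounded in $L^1$, and \eqref{parts} is bounded independently of $\e$.
Letting $\e\to0$ in \eqref{test} we get $\{S\}\cdot s_2(V)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Section~\ref{moish} we can assume that $X$ is not Moishezon. Write $c_k=c_k(E)$ and $s_k=s_k(E)$.
The line bundle $\det E$ is nef, and $s_k(\det E)=c_1^k$. Theorem~\ref{thmB} gives $c_1^3\le0$, whereas Proposition~\ref{mixed}, with
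$V=\det E$ and $\gamma=c_1$, gives $c_1^3\ge0$. Thus
\begin{equation}\label{cube}
c_1^3=0.
\end{equation}
This settles the case $r=1$.

If $r\ge2$, consider the nef bundle $E'=\Lambda^{r-1}E\simeq E^*\otimes\det E$. By the formula for the
Segre classes of a twist by a line bundle, and \eqref{cube},
$$
s_3(E')=\sum_{k=0}^3\binom{r+2}{3-k}(-1)^ks_k\,c_1^{3-k}=(r+2)c_1s_2-s_3.
$$
Hence, by Proposition~\ref{mixed} with $V=E$,
$$
s_3(E)+s_3(E')=(r+2)c_1s_2\ge0.
$$
Both terms on the left are $\le0$ by Theorem~\ref{thmB}. It follows that $s_3=0$ and $c_1s_2=0$.
In view of \eqref{segre} and \eqref{cube}, this means that $c_1c_2=0$ and $c_3=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
Again we can assume that $X$ is not Moishezon. Let $H$ be an ample line bundle on $Y$. For integers $t\ge0$ the bundle
$E_t=E\otimes f^*H^t$ is nef. The sheaf $f_*\Ok((\det E)^m)$ is coherent and non-zero, so its tensor product with $H^{mrt}$
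has a non-trivial section when $t$ is large. By the projection formula, so has $(\det E_t)^m$. Thus $c_1(E_t)$ is tame, and the
Chern numbers of $E_t$ vanish for all large $t$. They are polynomials in $t$, and hence they vanish for $t=0$ as well.
\end{proof}

\section{Proofs of Theorems~\ref{thmC} and \ref{thmD}}\label{higher}

We first show that the top Segre numbers of all nef bundles together control all the Chern numbers.

\begin{lma}\label{adams}
Assume that $s_n(V)=0$ for every nef vector bundle $V$ over $X$. Then all Chern numbers of every nef vector bundle over $X$ vanish.
\end{lma}

\begin{proof}
Let $\sigma_k(V)$ be the sum of the $k$th powers of the Chern roots of $V$, and let
$$
\ell(V)=\sum_{k=1}^n\frac{\sigma_k(V)}{k}.
$$
Then $\ell$ is additive, and $\exp\ell(V)$ is the total Segre class. If $V_1,\ldots,V_d$ are nef and $a_1,\ldots,a_d$ are positive integers,
the hypothesis applied to $\bigoplus_i V_i^{\oplus a_i}$ says that
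$$
\int_X\exp\big(a_1\ell(V_1)+\cdots+a_d\ell(V_d)\big)=0.
$$
The left-hand side is a polynomial in the $a_i$, so it vanishes identically. Its coefficient of $a_1\cdots a_d$ gives
\begin{equation}\label{polar}
\int_X\ell(V_1)\cdots\ell(V_d)=0.
\end{equation}
By additivity, \eqref{polar} remains true when each $V_i$ is a formal difference of nef bundles.

Now let $E$ be nef. The Adams operation $\Psi^jE$, $j\ge1$, is a polynomial with integer coefficients in the exterior powers of $E$, and hence a
formal difference of nef bundles. Since $\sigma_k(\Psi^jE)=j^k\sigma_k(E)$, \eqref{polar} implies that
$$
\sum_{k_1+\cdots+k_d=n}\frac{j_1^{k_1}\cdots j_d^{k_d}}{k_1\cdots k_d}\int_X\sigma_{k_1}(E)\cdots\sigma_{k_d}(E)=0
$$
for all positive integers $j_1,\ldots,j_d$, where the sum is over $k_i\ge1$. Each of the integrals must therefore vanish. Since $d$ is arbitrary, and the Chern classes are
polynomials in the $\sigma_k$, the lemma follows.
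\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\Omega_{n-1}=\omega^{n-1}$, and let $V$ be any nef bundle. We claim that the numbers $m_k(\e)$ associated with $V$ are bounded for
$0\le k\le n-1$. This is clear for $k=0$. Let $1\le k\le n-1$, assume that the claim holds for smaller indices, and put $\Omega=\Omega_{n-k}$.

Both $\Omega-\omega^{n-k}$ and $C\omega^{n-k}-\Omega$ are weakly positive, and so are their pullbacks to $P$. Products of powers of $T_\e$ and $p^*\omega$
are strongly positive. Integrating over $P$ we therefore get
$$
m_k(\e)\le\int_Xt_k^\e\w\Omega,\qquad 0\le\int_Xt_{k-j}^\e\w\omega^j\w\Omega\le C\,m_{k-j}(\e),\quad 1\le j\le k.
$$
Together with the second identity in \eqref{tands} this gives
$$
m_k(\e)\le\int_Xs_k^\e\w\Omega+C\sum_{j=1}^k\e^j\,m_{k-j}(\e).
$$
The integral on the right is constant by \eqref{indep}, so the claim follows by induction.

If $X$ is not Moishezon, we can now let $\e\to0$ in \eqref{lower} and \eqref{upper}, and conclude that $s_n(V)=0$.
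The theorem follows from Lemma~\ref{adams} and Section~\ref{moish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Assume (a). Let $V$ be a nef bundle over a non-Moishezon manifold $X$, and let $P$, $L$ and $N$ be associated with $V$ as in Section~\ref{nef}.
The line bundle $L\boxtimes L$ over $P\times P$ is nef, and
$$
\int_{P\times P}c_1(L\boxtimes L)^{2N}=\binom{2N}{N}s_n(V)^2.
$$
Since $P\times P$ maps onto $X$, it is not Moishezon, so $L\boxtimes L$ is not big. By (a), $s_n(V)^2\le0$, that is, $s_n(V)=0$.
Now (b) follows from Lemma~\ref{adams}.

Conversely, assume (b) and let $H$ be a nef line bundle over $X$ with $c_1(H)^n>0$. Then $X$ is Moishezon, so it has a smooth projective modification
$\pi\colon X'\to X$. On a projective manifold a nef line bundle with positive top self-intersection number is big. Hence $\pi^*H$ is big, and so is $H$.

Finally, (b) implies \eqref{FL} by Section~\ref{moish}.
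\end{proof}

\section{Some examples and remarks}

\begin{ex}
Let $E$ be a nef bundle over a threefold, and assume that its global sections span at least one fiber.
Then $\det E$ has a non-trivial section, so Theorem~\ref{thmA} applies. If $E$ has a non-zero Chern number, the threefold is thus Moishezon.
\end{ex}

\begin{ex}
Assume that $X$ has a Hermitian form $\eta$ with $dd^c\eta=0$ and $dd^c\eta^2=0$. Then $d\eta\w d^c\eta=0$, so all powers of $\eta$ are $dd^c$-closed
and Theorem~\ref{thmC} applies. Its conclusions also hold on any manifold that has a modification as in the theorem, since Chern numbers
and the Moishezon property are unchanged under modifications.
\end{ex}

\begin{remark}\label{gap}
On a threefold the only mass that we do not control in general is $m_2(\e)$. By \eqref{lower}, a nef bundle with $s_3(E)<0$ must have
$m_2(\e)\ge c/\e$ for some $c>0$ and all small $\e$, however the metrics in Lemma~\ref{horizontal} are chosen.
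We do not know how to exclude this when $c_1(E)$ is not tame. Monge--Amp\`ere masses of quasi-plurisubharmonic functions
can be unbounded on a Hermitian threefold, as Xia and Zhang have shown for a Hopf threefold, \cite{XZ}.
The proof of Theorem~\ref{thmA} needs no bound on $m_2(\e)$. It reduces the general three-dimensional problem to
the two inequalities $c_1(E)^3\ge0$ and $c_1(E)s_2(E)\ge0$.
\end{remark}

\end{document}
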